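\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\doap}{{\sc doap}}

\begin{document}

\title{Exact Algorithms for Diameter-Optimally Augmenting Paths and Trees with Several Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study how to insert $k$ edges into an $n$-vertex path in a metric space so that the diameter becomes as small as possible. Gro{\ss}e et al.\ solved the case $k=1$ in near-linear time. For larger fixed $k$, the best published bound is $O(n^{2k+1}\log n)$. We give exact algorithms that take (i) $O(n^{2k-1}\log^2 n)$ time for every fixed $k\ge2$, and (ii) $O(n^{2k-k^{1/16}})$ time for every sufficiently large fixed $k$. The second algorithm also handles trees and non-metric weights. We also prove that the problem is $W[1]$-hard for paths in a metric space, and that an exponent linear in $k$ is necessary under the Exponential Time Hypothesis.
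\end{abstract}

\section{Introduction}
For an edge-weighted graph $G$, let $\delta_G(u,v)$ be the length of a shortest path between the vertices $u$ and $v$. The largest such length is the diameter of $G$. Suppose that the non-edges of $G$, called \emph{shortcuts}, have weights as well. The \emph{Diameter-Optimal $k$-Augmentation Problem}, \doap$(k)$, asks for a set $F$ of $k$ shortcuts that minimizes the diameter of $G+F$. We say that $G$ is in a metric space if the weight of every edge and shortcut $uv$ is the distance $|uv|$ in that space. Any weight can be obtained in constant time.

The main theorem of Gro{\ss}e, Gudmundsson, Knauer, Smid and Stehn~\cite{ggkss} solves \doap$(1)$ for a path in a metric space in $O(n\log^3 n)$ time. Up to logarithms, this is smaller by a factor of $n$ than the number of candidate solutions. We show that this factor can be saved for every $k$, and that the power of $n$ that can be saved grows without bound. Our results are the following.
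\begin{enumerate}
\item For a path in a metric space and every fixed $k\ge2$, \doap$(k)$ can be solved in $O(n^{2k-1}\log^2 n)$ time.
\item For a tree with arbitrary non-negative weights and every sufficiently large fixed $k$, \doap$(k)$ can be solved in $O(n^{2k-k^{1/16}})$ time.
\item For a path in a metric space, \doap$(k)$ is $W[1]$-hard with respect to $k$. It has no $f(k)\,n^{o(k)}$-time algorithm unless the Exponential Time Hypothesis (ETH) fails.
\end{enumerate}
Both algorithms are deterministic. Under ETH, the best exponent for paths is therefore $\Theta(k)$. We do not determine its leading constant; in particular, we leave open whether $n^{(2-\varepsilon)k}$ time is possible. The value of $k$ from which the second result applies is very large.

Our algorithms may output loops, repeated shortcuts, or existing edges. These can be replaced by arbitrary shortcuts, since inserting an edge never increases a distance.

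\subsection{Related Work}
For general graphs, diameter augmentation is $W[2]$-hard~\cite{fggm,ghn}. Those results do not apply to paths in a metric space.

\paragraph{One shortcut:}
Wang~\cite{wang} reduced the running time for paths to $O(n\log n)$, and Bil\`o~\cite{bilo} obtained the same bound for trees in a metric space. For trees with arbitrary weights, Bil\`o gave an optimal $O(n^2)$-time algorithm; see also Wang and Zhao~\cite{wz}.

\paragraph{Several shortcuts:}
The closest work is that of Bil\`o, Gual\`a, Leucci and Pep\`e Sciarria~\cite{bglp}. They compute the diameter of a tree with $k$ shortcuts in $O(nk\log n)$ time, and hence solve \doap$(k)$ in $O(n^{2k+1}k\log n)$ time. We know of no better published exact bound for $k\ge2$, even for paths. They also prove an $\Omega(n^2)$ query bound for trees and $k\ge3$, and give a linear-time $(1+\varepsilon)$-approximation for paths when $k$ and $\varepsilon$ are fixed.

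\paragraph{Techniques:}
We borrow the splitting of the diameter into monotone parts from~\cite{ggkss}, and the contraction of the augmented graph to $O(k)$ nodes from~\cite{bglp}. Dividing the variables of a search problem into three groups and detecting a triangle by matrix multiplication goes back to Ne\v{s}et\v{r}il and Poljak~\cite{np} and Williams~\cite{williams}. Our handling of monotone constraints follows Matou\v{s}ek's method for dominances~\cite{matousek}. The main new ingredient is Lemma~\ref{lem:groups}, a statement about systems of shortest paths that makes these tools applicable.

\section{Augmenting a Path with $k$ Edges}
Let $P$ be a path in a metric space. We identify each vertex with its distance along $P$ from the first vertex, so the first vertex is $0$ and $\delta_P(u,v)=|u-v|$. This section proves the following.

\begin{theorem}\label{thm:path}
For every fixed $k\ge2$, an optimal set of $k$ shortcuts for an $n$-vertex path in a metric space can be computed in $O(n^{2k-1}\log^2 n)$ time.
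\end{theorem}

We first show how to evaluate a candidate solution in logarithmic time. We then show that its leftmost endpoint can be found by binary search.

\begin{lemma}\label{lem:eval}
After $O(n^3)$ preprocessing time, given a set $F$ of $k$ shortcuts and an interval $Z$, we can compute $\max\{\delta_{P+F}(u,v): u\in Z,\ u<v\}$ in $O(\log n)$ time.
\end{lemma}
\begin{proof}
Map each of the $N=\binom n2$ pairs $u<v$ to the point $(u,v,u+v,v-u)$ in $\mathbb R^4$. We store these points in a range tree of large degree, as in~\cite{bm}. Each tree has degree $\lceil N^{1/20}\rceil$ and thus constant depth. Every run of consecutive siblings has its own structure for the next coordinate. A run on the last level stores the maxima of the four functions $\pm u\pm v$.

In each tree a point lies in $O(N^{1/10})$ runs, so the construction takes $O(N^{7/5}\log N)=O(n^3)$ time. An interval is the union of $O(1)$ runs. Hence any of the four functions can be maximized over an axis-parallel box with $O(1)$ binary searches.

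The endpoints of $F$ cut $P$ into at most $2k+1$ subpaths. The distances in $P+F$ between the ends of these subpaths are computed in constant time. For $u<v$ on subpaths $I$ and $J$, possibly equal, $\delta_{P+F}(u,v)$ is the minimum of $v-u$ and the four values
\[ |u-p|+\delta_{P+F}(p,q)+|q-v|, \]
where $p$ is an end of $I$ and $q$ is an end of $J$. On $I\times J$, each of these five functions is $\pm u\pm v$ plus a constant. An inequality between two of them is either independent of $u$ and $v$, or a bound on one of $u$, $v$, $u+v$, $v-u$. So the pairs in $(I\cap Z)\times J$ for which a given function is smallest are those in a box. One query for each $I$, $J$ and function yields the answer.
\qed
\end{proof}

Fix a set $F_0$ of $k-1$ shortcuts and a vertex $b$. Let $t$ be the minimum of $b$ and all endpoints of $F_0$. For a vertex $a\le t$, let $G_a=P+F_0+ab$ and
\[ S(a):=\max_v\delta_{G_a}(0,v),\qquad R(a):=\max_{a\le u<v}\delta_{G_a}(u,v). \]
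A maximum over no pairs is $0$.

\begin{lemma}\label{lem:mono}
The diameter of $G_a$ is $\max\{S(a),R(a)\}$. The function $S$ is non-decreasing and $R$ is non-increasing.
\end{lemma}
\begin{proof}
No shortcut has an endpoint to the left of $a$. For $u<a$ and $v>u$, we thus have $\delta_{G_a}(0,v)=u+\delta_{G_a}(u,v)$, which gives the first claim.

A simple path from $0$ that uses $ab$ first follows $P$ to $a$. Therefore
\[ \delta_{G_a}(0,v)=\min\{\delta_{P+F_0}(0,v),\ a+|ab|+\delta_{P+F_0}(b,v)\}, \]
and $a+|ab|$ is non-decreasing in $a$ by the triangle inequality.

Now let $a<a'\le t$ and $u,v\ge a'$. If a shortest path between $u$ and $v$ in $G_a$ uses $ab$, then it also contains the subpath of $P$ between $a'$ and $a$. These two pieces have total length $a'-a+|ab|\ge|a'b|$, and can be replaced by $a'b$. Hence $R(a')\le R(a)$.
\qed
\end{proof}

The best $a$ is therefore the last vertex with $S(a)\le R(a)$ or the first one with $S(a)>R(a)$. Binary search with Lemma~\ref{lem:eval} finds it in $O(\log^2 n)$ time. Every solution has a leftmost endpoint, so trying all $O(n^{2k-1})$ choices of $F_0$ and $b$ proves Theorem~\ref{thm:path}.

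\section{Augmenting a Tree with Many Edges}
Let $T$ be a tree, and let $c(u,v)\ge0$ be the weight of the shortcut $uv$. No triangle inequality is assumed. We put $c(u,v)=\delta_T(u,v)$ if $u=v$ or $uv$ is an edge.

To avoid degenerate cases, replace each vertex $v$ by a tree of zero-length edges, such that all degrees become at most three and $2k$ new leaves are \emph{copies} of $v$. The copies inherit the shortcut weights of $v$. For fixed $k$, the new tree, still called $T$, has $O(n)$ vertices, and we may require the $2k$ endpoints to be distinct copies.

The subtree spanned by the endpoints is then a subdivision of a tree $K$ with $2k$ leaves, whose inner nodes have degree three. The shortcuts form a perfect matching on the leaves of $K$. We call $K$ together with this matching the \emph{skeleton}.

Break ties between shortest paths in the skeleton by adding $2^i\epsilon$ to the length of its $i$-th edge, for an infinitesimal $\epsilon>0$. Shortest paths are then unique, and therefore \emph{consistent}: if two of them share two nodes, they coincide between these nodes.

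A \emph{scheme} is an unweighted skeleton, together with a consistent choice of a simple path $\rho(p,q)$ between any two nodes $p$ and $q$. We call these paths \emph{routes}. The number of schemes depends only on $k$. An \emph{embedding} maps the leaves of $K$ to distinct copies that span a corresponding subdivision of $K$. It maps every node to a vertex of $T$ and every edge of $K$ to a path of $T$. It thereby gives every route $\rho$ a length $|\rho|$.

Given an embedding, \emph{project} each vertex of $T$ to the first vertex of the spanned subtree that is reached from it. For an edge $I$ of $K$, let $V(I)$ be the set of vertices that project to the path of $I$.

A \emph{cell} is a pair $C=(I,J)$ of edges of $K$, possibly equal; there are $O(k^2)$ cells. The four \emph{routes of $C$} are the $\rho(p,q)$ with $p$ an end of $I$ and $q$ an end of $J$. We define
\[ D_C:=\max_{u\in V(I),\,v\in V(J)}\ \min\Big\{\delta_T(u,v),\ \min_{p,q}\big(\delta_T(u,p)+|\rho(p,q)|+\delta_T(q,v)\big)\Big\}. \]
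Every term in the minimum is the length of a walk from $u$ to $v$ in the augmented tree. If the routes are shortest paths, then the minimum is the distance between $u$ and $v$. Thus $\max_C D_C$ is at least the diameter, with equality for a suitable scheme. It suffices to minimize $\max_C D_C$ over the embeddings of each scheme.

\subsection{Choosing three groups of endpoints}
Fix a scheme. A leaf of $K$ has one matching partner, and at most four other leaves are within three edges of it in $K$. We can therefore greedily choose a set $U$ of at least $k/3$ leaves, no two of which are matched or within three edges of each other. For $a\in U$, let $t(a)$ be the neighbor of $a$ in $K$. The nodes $t(a)$ are distinct and pairwise non-adjacent.

A leaf $a\in U$ is \emph{incident} with the cell $C=(I,J)$ if $t(a)$ is an end of $I$ or $J$. If $a$ is not incident with $C$, then a route of $C$ through $a$ uses the shortcut at $a$, the edge from $a$ to $t(a)$, and one of the two other edges at $t(a)$. We say that $a$ \emph{branches} in $C$ if two routes of $C$ through $a$ make different choices for this last edge.

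If $a$ branches, then by consistency $t(a)$ is an end of the common subpath of these two routes. There are six pairs of routes, so at most $12$ leaves branch in $C$. At most four leaves are incident with $C$. We call these at most $16$ leaves \emph{special} for $C$.

\begin{definition}
A set $A\subseteq U$ is \emph{simple} for a cell $C$ if it contains no special leaf for $C$, and all routes of $C$ that meet $A$ meet it in the same set of leaves.
\end{definition}

We will see that a simple set influences $D_C$ through a single real number. In the next lemma and its proof, the asymptotic notation refers to $k\to\infty$ and hides only absolute constants.

\begin{lemma}\label{lem:groups}
Let $k$ be sufficiently large and $j=4\lceil k^{1/16}\rceil$. Every scheme has three disjoint sets $A_1,A_2,A_3\subseteq U$ of size $j$ such that, for every cell, at least one of them is simple.
\end{lemma}
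\begin{proof}
The \emph{load} of a leaf is the number of cells that have a route through it. Classify the leaves of $U$ by $\lceil\log_2(1+\text{load})\rceil$, and let $S$ be a largest class. Then $|S|=\Omega(k/\log k)$. If $\Lambda$ is the largest load in $S$, then every load in $S$ is at least $(\Lambda-1)/2$.

Let $H$ be the largest number of leaves of $S$ on one route. We distinguish two cases.

\medskip\noindent\textbf{Case 1:} $H\le k^{3/5}$.
Form each $A_i$ by drawing $j$ leaves from $S$, with all $3j$ draws uniform and independent. Two draws coincide with probability $O(j^2/|S|)=o(1)$.

If $A_i$ is not simple for $C$, then it contains a special leaf, or two leaves that lie on routes of $C$. At most $4H$ leaves of $S$ lie on these routes. So this event has probability at most
\[ \frac{16j}{|S|}+j^2\Big(\frac{4H}{|S|}\Big)^2=O\big(j^2k^{-4/5}\log^2k\big). \]
The events for $i=1,2,3$ are independent. The probability that all three occur for one of the $O(k^2)$ cells is thus $O(j^6k^{-2/5}\log^6k)$. This is $o(1)$, because $6/16<2/5$. Hence the required sets exist.

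\medskip\noindent\textbf{Case 2:} $H>k^{3/5}$.
Each cell contributes at most $4H$ to the total load of $S$. Thus $|S|(\Lambda-1)/2=O(Hk^2)$, and
\[ \Lambda=O(Hk\log k). \]
Let $a_1,\dots,a_H$ be leaves of $S$ that lie in this order on one route. By consistency, every route meets this sequence in a contiguous interval, possibly empty.

Call $a_{\lfloor H/3\rfloor}$ and $a_{\lfloor 2H/3\rfloor}$ the \emph{markers}. Removing them splits the sequence into three \emph{zones}. In each zone, choose $w=\lfloor H/(4j)\rfloor$ disjoint \emph{windows} of $j$ consecutive leaves. Consider the $w^3$ triples that consist of one window from each zone. A cell \emph{spoils} a triple if none of its three windows is simple for the cell.

A cell is \emph{relevant} if one of its routes contains a marker, or if one of $a_1,\dots,a_H$ is incident with it. Each leaf is incident with $O(k)$ cells, so the number of relevant cells is at most $2\Lambda+O(Hk)=O(Hk\log k)$.

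Suppose that $C$ is not relevant. Then each of its four routes meets at most one zone, and so some zone is met by at most one of them. No leaf of this zone is incident with $C$ or branches in $C$. All windows of this zone are therefore simple for $C$, and $C$ spoils no triple.

Suppose that $C$ is relevant. A window that is not simple for $C$ contains a special leaf, or meets a route of $C$ in a non-empty proper subset. In the latter case it contains an end of the interval of that route. Hence at most $16+8=24$ windows are not simple, and $C$ spoils at most $24^3$ triples.

The fraction of spoiled triples is therefore
\[ O\Big(\frac{Hk\log k}{w^3}\Big)=O\Big(\frac{j^3k\log k}{H^2}\Big)=O\big(j^3k^{-1/5}\log k\big). \]
This is $o(1)$, because $3/16<1/5$. Any unspoiled triple has the required property.
\qed
\end{proof}

Let $A=A_1\cup A_2\cup A_3$. Obtain $K'$ from $K$ by deleting every $a\in A$ and suppressing $t(a)$. Each $a\in A$ gives rise to its own edge $y_az_a$ of $K'$, where $y_a$ and $z_a$ are the other two neighbors of $t(a)$.

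Fix an embedding of $K'$. To extend it to $K$, we choose for each $a\in A$ a copy that projects to an interior vertex of the path from $y_a$ to $z_a$. These choices are independent of one another. The extensions thus form a product $X_1\times X_2\times X_3$, where $X_i$ is the set of choices for $A_i$ and $|X_i|=O(n^j)$.

\begin{lemma}\label{lem:simple}
If $A_i$ is simple for $C$, then $X_i$ has an ordering along which $D_C$ is non-decreasing, whatever the choices for the other two sets are.
\end{lemma}
\begin{proof}
Let $C=(I,J)$. No leaf of $A_i$ is incident with $C$, so the sets $V(I)$ and $V(J)$ and the ends of $I$ and $J$ do not depend on the choice in $X_i$.

Consider a leaf $a\in A_i$ and a route of $C$. If the route avoids $a$, then it either avoids $t(a)$ or runs from $y_a$ to $z_a$ in $T$. In both cases its length does not depend on the position of $a$. If the route contains $a$, then the position of $a$ enters its length through exactly one of the terms
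\[ \delta_T(y_a,a)+c(a,b)\qquad\text{and}\qquad\delta_T(z_a,a)+c(a,b), \]
where $b$ is the matching partner of $a$. The positions of $y_a$, $z_a$ and $b$ are fixed by the embedding of $K'$.

Since $A_i$ is simple, all routes of $C$ that meet $A_i$ contain the same such terms. Their sum is a function $\varphi$ on $X_i$. So $D_C$ depends on the choice in $X_i$ only through $\varphi$, and it is non-decreasing in $\varphi$. We order $X_i$ by $\varphi$.
\qed
\end{proof}

\subsection{Optimizing over the three groups}
\begin{lemma}\label{lem:triple}
Let $X_1,X_2,X_3$ have at most $N$ elements each. Let $D_1,\dots,D_m$ be a constant number of real functions on $X_1\times X_2\times X_3$, each computable in time $\tau$. Suppose that each function is assigned to one set $X_i$ and is non-decreasing along a given ordering of that set, whatever the other two arguments are. Then a triple minimizing $\max_r D_r$ can be found in $\tau N^{8/3}\log^{O(m)}N$ time.
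\end{lemma}
\begin{proof}
We write $\tilde O$ to suppress factors $\log^{O(m)}N$. We first decide, for a given $\lambda$, whether some triple is \emph{feasible}, meaning that $\max_r D_r\le\lambda$.

Build an ordinary range tree on each $X_i$, whose coordinates are the ranks in the orderings of the functions assigned to $X_i$. Each element lies in $\tilde O(1)$ canonical subsets, and each box is a union of $\tilde O(1)$ canonical subsets. If no function is assigned to $X_i$, then $X_i$ is the only canonical subset.

For a pair $(x_1,x_2)$, the elements $x_3$ for which all functions assigned to $X_3$ are at most $\lambda$ form a box. We find this box by binary searches and store the list $L(x_1,x_2)$ of its canonical subsets. Define $L(x_2,x_3)$ and $L(x_1,x_3)$ in the same way. All this takes $\tilde O(\tau N^2)$ time. A triple is feasible if and only if there are canonical subsets with
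\[ x_1\in B_1\in L(x_2,x_3),\qquad x_2\in B_2\in L(x_1,x_3),\qquad x_3\in B_3\in L(x_1,x_2). \]

Call a canonical subset \emph{small} if it has at most $N^{2/3}$ elements. For every pair, we try each element of each small subset in its list. In $\tilde O(\tau N^{8/3})$ time, this finds a feasible triple if there is one for which some $B_i$ is small.

Cut the other canonical subsets into blocks of at most $\lceil N^{2/3}\rceil$ elements. There are $\tilde O(N^{1/3})$ blocks. For each triple of blocks, taken from subsets $B_1,B_2,B_3$ of $X_1,X_2,X_3$, form a tripartite graph on their elements. Join $x_1$ and $x_2$ if $B_3\in L(x_1,x_2)$, and likewise for the other two pairs. Every triangle is feasible, and every remaining feasible triple is a triangle in one of these graphs.

The exponent of matrix multiplication is less than $5/2$~\cite{cw}, so one graph can be searched for a triangle in $\tilde O(N^{5/3})$ time. There are $\tilde O(N)$ graphs. The decision therefore takes $\tilde O(\tau N^{8/3})$ time in total.

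The optimum is an entry of one of at most $mN^2$ implicitly given sorted lists, one for each function and each choice of its other two arguments. We search these lists by the usual weighted-median method. Take the middle entry of what remains of each list, weighted by the number of its remaining entries, and let $\lambda$ be the weighted median. If a feasible triple exists, record it and discard all entries that are at least $\lambda$. Otherwise, discard all entries that are at most $\lambda$. Each round removes at least a quarter of the entries. After $O(\log N)$ rounds none remains, and the last recorded triple is optimal.
\qed
\end{proof}

The algorithm now goes through all schemes. For each scheme, it finds the sets of Lemma~\ref{lem:groups} by exhaustive search, in time that depends only on $k$. For each of the $O(n^{2k-3j})$ embeddings of $K'$, it applies Lemma~\ref{lem:triple} to the functions $D_C$, with the orderings of Lemma~\ref{lem:simple}.

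Here $N=O(n^j)$, and a table of the distances in $T$ gives $\tau=O(n^2)$. The total time is
\[ n^{2k-3j}\cdot n^{8j/3+2}\cdot\log^{O(k^2)}n=O\big(n^{2k-j/3+3}\big). \]
For large $k$ we have $j/3-3\ge k^{1/16}$, and we obtain the result of this section.

\begin{theorem}\label{thm:tree}
There is a constant $k_0$ such that, for every fixed $k\ge k_0$, an optimal set of $k$ shortcuts for an $n$-vertex tree with non-negative edge and shortcut weights can be computed in $O(n^{2k-k^{1/16}})$ time.
\end{theorem}

\section{A Lower Bound for Paths}
Deciding whether an $N$-vertex graph has a clique of size $\kappa$ is $W[1]$-hard. Chen et al.~\cite{chkx} showed that, unless ETH fails, it cannot be done in $f(\kappa)N^{o(\kappa)}$ time for any computable $f$. We reduce this problem to \doap$(k)$ with $k=3\kappa+2$. We first express it by clauses on integer variables, and then represent each clause by a pair of vertices of a path.

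\subsubsection{The clauses}
Let the graph have vertices $0,\dots,N-1$. We use the standard quadratic Sidon encoding $s(v)=2(v+2Nv^2)$. The sum $s(v)+s(v')$ determines $v+v'$ and $v^2+v'^2$, and hence the unordered pair $\{v,v'\}$. Let $\Delta=6N^3$, so that $s(v)<\Delta$, and let $M=(\kappa+1)\Delta$.

There are $k$ variables $x_0,\dots,x_{k-1}$. The only value of $x_0$ is $0$, and the only value of $x_{k-1}$ is $M$. For $1\le i\le\kappa$, each of $x_{3i-2},x_{3i-1},x_{3i}$ ranges over the numbers $i\Delta+s(v)$. All values are even and lie in $[0,M]$.

For $0\le j\le k-2$ we introduce an \emph{arc} $Q_j$, with two \emph{sides} $b\in\{0,1\}$ and offsets
\[ \phi_b(Q_j)=\begin{cases}-x_j&\text{if } b\equiv j \pmod 2,\\ x_{j+1}&\text{otherwise.}\end{cases} \]
One further arc $Q_*$ has $\phi_0(Q_*)=\phi_1(Q_*)=0$.

A \emph{clause} consists of two distinct arcs $Q,Q'$ with no common variable and an integer $\theta$ with $|\theta|\le2M$. It requires that
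\begin{equation}\label{eq:clause}
\phi_0(Q)+\phi_0(Q')<\theta\quad\text{or}\quad\phi_1(Q)+\phi_1(Q')<-\theta .
\end{equation}
Exchanging the two sides amounts to negating $\theta$. We use the following clauses.
\begin{enumerate}
\item[(a)] For each $Q_j$ and each side $b$, a clause on $Q_j,Q_*$:
\[ \phi_b(Q_j)<M+1\quad\text{or}\quad\phi_{1-b}(Q_j)<-M-1. \]
The first alternative always holds and the second never does. These clauses will force the form of the shortcuts.
\item[(b)] For each $i$, each $j\in\{3i-2,3i-1\}$ and each odd $\theta\in[1,M]$, a clause on $Q_j,Q_*$:
\[ x_j>\theta\quad\text{or}\quad x_{j+1}<\theta. \]
Since all values are even, these clauses together say that $x_{j+1}\le x_j$.
\item[(c)] For each $i$, a clause on $Q_{3i-3},Q_{3i}$:
\[ x_{3i-2}-x_{3i}<1\quad\text{or}\quad x_{3i+1}-x_{3i-3}<-1. \]
We always have $x_{3i+1}>x_{3i-3}$, so this says that $x_{3i-2}\le x_{3i}$.
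\item[(d)] Let $i<i'$, and let $j$ and $j'$ be the even members of $\{3i-2,3i-1\}$ and $\{3i'-2,3i'-1\}$. For all $v,v'$ that are equal or non-adjacent, put $\theta=(i+i')\Delta+s(v)+s(v')$ and take a clause on $Q_j,Q_{j'}$:
\[ x_j+x_{j'}>\theta\quad\text{or}\quad x_{j+1}+x_{j'+1}<\theta. \]
\end{enumerate}
Clauses (b) and (c) hold exactly if $x_{3i-2}=x_{3i-1}=x_{3i}=i\Delta+s(v_i)$ for some vertices $v_1,\dots,v_\kappa$. Clauses (d) then hold exactly if these vertices are distinct and pairwise adjacent. So the clauses are satisfiable if and only if the graph has a clique of size $\kappa$. Their number is $m=O(\kappa^2N^3)$.

\subsubsection{The path}
Let $B=8M(m+1)$ and $\lambda=100B$. The path $P$ consists, in this order, of
\[ h_0,\ Q_*,\ h_1,\ Y_0,\ Q_0,\ Y_1,\ Q_1,\ \dots,\ Q_{k-2},\ Y_{k-1}. \]
The \emph{hubs} $h_0$ and $h_1$ are single vertices at distance $\lambda+1$ along $P$. The \emph{port} $Y_j$ has one vertex at position $o_j+x$ for each value $x$ of $x_j$. Here $o_0$ lies $25B$ after $h_1$, and $o_{j+1}-o_j=\lambda+1-6M$. The edge from $h_1$ to $Y_0$ is the \emph{bridge}.

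\emph{Region} $b$ consists of $h_b$ and the ports $Y_j$ with $j\equiv b\pmod2$. Every arc runs between region $0$ and region $1$. The midpoint of $Q_j$ is $(o_j+o_{j+1})/2$, and that of $Q_*$ is halfway between the hubs.

The vertices on the arcs are called \emph{terminals}. The \emph{coordinate} of a terminal is its signed distance from the midpoint of its arc, measured towards region $1$. If the $r$-th clause is $(Q,Q',\theta)$ in the form~(\ref{eq:clause}), where $1\le r\le m$, we place a terminal with coordinate $8Mr$ on $Q$ and a terminal with coordinate $-8Mr-\theta$ on $Q'$. These two terminals are \emph{partners}.

By (a), every arc contains a terminal. The two edges that connect the terminals of an arc to the regions are called \emph{long}. Their lengths lie in $[49B,51B]$.

Let $G$ be obtained from $P$ by joining every vertex of every port to the hub of its region by a \emph{spoke} of length $3M$. Our metric is $|uv|:=\delta_G(u,v)$. The path $P$ lies in this metric space, because each of its edges is a shortest path in $G$:
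\begin{itemize}
\item An edge inside a port has length at most $M$, and leaving the port costs at least $3M$.
\item An edge between terminals has length at most $2B$, and the bridge has length $25B$. Any other path between the ends of such an edge uses a long edge.
\item Any other path between the ends of a long edge uses the opposite long edge of the arc and then changes region. Its length is at least $74B$.
\end{itemize}

An assignment $x$ selects, for each $j$, the spoke at position $o_j+x_j$. Let $P_x$ be $P$ together with these $k$ spokes. Consider a terminal with coordinate $\xi$ on an arc $Q$. Following its arc, and then the selected spoke if $Q\ne Q_*$, it reaches $h_b$ by a path of length
\[ \frac{\lambda+1}2+(-1)^b\xi+\phi_b(Q). \]
For two terminals with coordinates $\xi,\xi'$ on arcs $Q,Q'$, the resulting walk through $h_b$ has length
\begin{equation}\label{eq:walk}
\lambda+1+(-1)^b(\xi+\xi')+\phi_b(Q)+\phi_b(Q').
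\end{equation}
Partners have $\xi+\xi'=-\theta$. For them, (\ref{eq:walk}) is at most $\lambda$ if and only if the alternative for side $b$ in~(\ref{eq:clause}) holds.

\begin{lemma}
There is a set $F$ of $k$ shortcuts such that $P+F$ has diameter at most $\lambda$ if and only if the clauses are satisfiable.
\end{lemma}
\begin{proof}
Let $x$ satisfy the clauses, and take the selected spokes as shortcuts. Their weights are at most $3M$. Partners are within distance $\lambda$ by~(\ref{eq:walk}). Any other two terminals have $|\xi+\xi'|\ge4M$, so for one side $b$ the value of~(\ref{eq:walk}) is at most $\lambda+1-4M+2M\le\lambda$.

Every terminal is within $51B$ of both hubs. Every other vertex is within $B$ of a hub, and the hubs are within $26B$ of each other. Hence the diameter is at most $\lambda$.

Conversely, let $P+F$ have diameter at most $\lambda$. For each shortcut of $F$, fix a shortest path in $G$ between its ends, called its \emph{expansion}. Any two partners are then joined by a walk in $G$ of length at most $100B$, composed of edges of $P$ and expansions. This walk contains a long edge of each of the two arcs, so it contains neither the bridge nor a third long edge. It thus visits only one region $b$. Since the two arcs share no port, it passes through $h_b$.

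Fix a port $Y_j$ in region $b$, and consider the clause of type (a) for side $b$ of an arc next to $Y_j$. For its partners, (\ref{eq:walk}) exceeds $\lambda$ on side $1-b$ and is at least $\lambda-2M$ on side $b$, whichever spoke is used. Their walk therefore visits region $b$ and uses a spoke of $Y_j$. It cannot traverse any spoke after that, because this would add $3M$ to its length.

Consequently, $F$ contains a shortcut whose expansion has exactly one spoke, and this spoke belongs to $Y_j$. These shortcuts are distinct for the $k$ ports, so they make up all of $F$. Their spokes define an assignment $x$, and all expansions lie in $P_x$.

For every clause, the walk between its partners now lies in $P_x$, visits only one region $b$, and passes through $h_b$. Its length is at least the value of~(\ref{eq:walk}) for this side, and at most $\lambda$. So $x$ satisfies the clause.
\qed
\end{proof}

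The path has $O(\kappa^2N^3)$ vertices, and its table of distances can be computed in polynomial time. Doubling all lengths makes them integers. Since $k=3\kappa+2$, we have proved the following.

\begin{theorem}\label{thm:hard}
For paths in a metric space, \doap$(k)$ is $W[1]$-hard with respect to $k$, even if all distances are polynomially bounded integers. Unless ETH fails, it cannot be solved in $f(k)\,n^{o(k)}$ time for any computable function $f$.
\end{theorem}

\end{document}
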